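\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{A direct construction of JSJ trees for pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zalesskii's theorem that a finitely generated or accessible pro-$p$ group has a JSJ tree over any continuous family of subgroups. The proof starts from the definition of a pro-$p$ tree and uses no structure theory of groups acting on trees. It applies to every pro-$p$ group.
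\end{abstract}

\tableofcontents

\section{Introduction}

A JSJ decomposition of a group accounts at once for all its splittings over a prescribed class of subgroups. The notion comes from the work of Jaco--Shalen and Johannson on $3$-manifolds, and entered group theory through Kropholler, Sela, Rips--Sela and others; see \cite{GL} for the history. In the formulation of Guirardel and Levitt \cite{GL}, a JSJ tree is a universally elliptic tree that dominates every universally elliptic tree. Zalesskii \cite{Z} carried this definition over to pro-$p$ groups acting on pro-$p$ trees. His existence theorem is the following (the terms are defined in Subsection \ref{definitions}).

\begin{theorem}[{\cite[Theorem 1.1]{Z}}]\label{original}
A pro-$p$ group $G$ has a JSJ tree over a continuous family $\E$ of its subgroups whenever $G$ is finitely generated or $\E$-accessible.
\end{theorem}

The difficulty lies in refining one tree by another. Each edge $e$ of the first tree has to be attached to a vertex of the second that is fixed by $G_e$, and this vertex must depend continuously and equivariantly on $e$. That is easy to arrange if there are finitely many orbits of edges. For finitely generated $G$, the proof in \cite{Z} reduces to this situation by means of the structure theorems of Wilton--Zalesskii \cite{WZ} and Chatzidakis--Zalesskii \cite{CZ}. These in turn rest on the Herfort--Zalesskii theorem on virtually free pro-$p$ groups \cite{HeZ}. The accessible case has a separate argument.

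We give one proof for both cases. It uses none of these theorems, no graphs of groups and no accessibility. Apart from Pontryagin duality and general facts about inverse limits and free pro-$p$ groups, everything is proved below. The result is also more general.

\begin{theorem}\label{main}
Let $G$ be a pro-$p$ group, $\E$ a nonempty family of subgroups closed under conjugation and under taking subgroups, and $\K$ any set of subgroups. Suppose that $\E$ is continuous, or that $G$ is second countable. Then $G$ has a JSJ $(\E,\K)$-tree.
\end{theorem}

Theorem \ref{original} is contained in the case where $\E$ is continuous and $\K=\emptyset$.

The idea is to change the trees so that continuous attaching maps exist. For continuous $\E$ we take a single $G$-space $Y$, a product of finite $G$-sets, whose point stabilizers are universally elliptic members of $\E$. We replace the universally elliptic trees by copies $T_i$ of the Cayley graph of the free pro-$p$ group on $Y$, with twisted actions of $G$. These admit continuous equivariant maps
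\[
E(T_i)\longrightarrow Y\longrightarrow V(T_j)
\]
for all $i,j$. With these maps, one formula defines a JSJ tree inside $\prod_i T_i$.

\medskip
The paper is arranged as follows. Section \ref{prelim} contains the definitions and three standard lemmas, with proofs. Section \ref{refinements} gives the formula just mentioned. For two trees it is the standard refinement of \cite[Proposition 2.2]{GL}, adapted to pro-$p$ trees in \cite[Section 4]{Z}, where the passage to an inverse limit of refinements also appears. Section \ref{attaching} constructs the trees $T_i$. The device of obtaining a tree for an infinitely generated group from a larger group that visibly acts on one is used in \cite{Zinf, HaZ}. The two steps in the proof of Proposition \ref{selection} are nonabelian forms of the classical arguments for the vanishing of $\varprojlim^1$ on Mittag-Leffler and on flasque systems (see \cite{J}). Section \ref{jsj} proves Theorem \ref{main}.

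Section \ref{example} is not needed for the proof. It gives an infinitely generated $\E$-accessible group for which no JSJ tree has finite quotient. So the accessible case of Theorem \ref{original} cannot in general be obtained from a maximal finite splitting, as is done in \cite[Section 6]{Z}, and the finiteness of $T/G$ stated in \cite[Corollary 6.13]{Z} requires a further hypothesis.

\bigskip
{\bf Conventions.} The letter $G$ always denotes a pro-$p$ group, and subgroups are closed. A \emph{$G$-space} is a profinite space with a continuous left action of $G$; a \emph{finite $G$-set} is a finite $G$-space. A \emph{$G$-map} is a continuous equivariant map. We write $G_x$ for the stabilizer of a point $x$, and $X^A$ for the set of points of $X$ fixed by $A$.

\section{Preliminaries}\label{prelim}

General references for this section are \cite{RZ00, R, RZ10}.

\subsection{Trees}

A \emph{profinite graph} is a profinite space $\Gamma$ with a closed subset $V(\Gamma)$ and two continuous retractions $d_0,d_1\colon\Gamma\to V(\Gamma)$. The set of edges $E(\Gamma)=\Gamma\setminus V(\Gamma)$ is open, but need not be closed. The graph is a \emph{pro-$p$ tree} if the sequence
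\[
0\longrightarrow \F_p[[\Gamma/V(\Gamma),*]]\xrightarrow{\ d_1-d_0\ }\F_p[[V(\Gamma)]]\longrightarrow\F_p\longrightarrow 0
\]
is exact. This sequence commutes with inverse limits, so an inverse limit of pro-$p$ trees is a pro-$p$ tree \cite[Lemma 2.6]{RZ00}.

Let $H$ be a pro-$p$ group. An $H$-valued \emph{cochain} is a continuous map $c\colon\Gamma\to H$ that is trivial on $V(\Gamma)$. A \emph{primitive} of $c$ is a continuous map $h\colon V(\Gamma)\to H$ with
\[
h(d_1m)=h(d_0m)\,c(m)\qquad\text{for all } m\in\Gamma .
\]
By Pontryagin duality, a nonempty profinite graph is a pro-$p$ tree if and only if
\begin{itemize}
\item[(T)] every $\F_p$-valued cochain has a primitive, and the primitives of $0$ are constant.
\end{itemize}

\begin{lemma}\label{primitive}
On a pro-$p$ tree, every cochain $c$ with values in a pro-$p$ group $H$ has a primitive. It is unique up to left multiplication by an element of $H$.
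\end{lemma}

\begin{proof}
If $h,h'$ are primitives of $c$, then $h'h^{-1}$ takes equal values at the two ends of each edge. By (T) its composite with any continuous function $H\to\F_p$ is constant, so $h'h^{-1}$ is constant.

By uniqueness, primitives in the finite quotients of $H$ are compatible if they are normalized at one vertex. So for existence we may assume that $H$ is finite and nontrivial. Let $Z$ be a central subgroup of order $p$. By induction on $|H|$, some continuous $h\colon V(\Gamma)\to H$ is a primitive of $c$ modulo $Z$. The $Z$-valued cochain $m\mapsto h(d_0m)c(m)h(d_1m)^{-1}$ has a primitive $k$ by (T), and $kh$ is a primitive of $c$.
\end{proof}

Let $F=F(Y)$ be the free pro-$p$ group on a profinite space $Y$. Its \emph{Cayley graph} has vertex space $F$ and edge space $F\times Y$, with $d_0(u,y)=u$ and $d_1(u,y)=uy$.

\begin{lemma}\label{cayley}
The Cayley graph of $F$ is a pro-$p$ tree.
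\end{lemma}

\begin{proof}
We check (T). A primitive of $0$ is constant because $Y$ generates $F$. Given a continuous $c\colon F\times Y\to\F_p$, choose an open normal subgroup $N$ of $F$ such that $c(u,y)$ depends only on $uN$ and $y$. The rule $(uN,t)\cdot y=(uyN,\,t+c(u,y))$ maps $Y$ continuously to the finite $p$-group $\F_p\wr(F/N)$ of permutations of $F/N\times\F_p$. It therefore extends to a continuous right action of $F$. Define $h$ by $(N,0)\cdot u=(uN,h(u))$. Then $h(uy)=h(u)+c(u,y)$.
\end{proof}

\subsection{$G$-trees}

A \emph{$G$-tree} is a pro-$p$ tree with a continuous action of $G$ commuting with $d_0$ and $d_1$. A subgroup is \emph{elliptic} in it if it fixes a vertex.

Every $G$-space is the inverse limit of its finite quotient $G$-sets \cite[Section 2]{HaZ}. By compactness, \emph{a subgroup fixes a point of a $G$-space if and only if it fixes a point in each finite quotient}. The next lemma is a form of one in \cite[Section 5]{HaZ}.

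\begin{lemma}\label{lifting}
Let $X$ be a $G$-space, $R\to R'$ a $G$-map of finite $G$-sets, and $b\colon X\to R'$ a $G$-map. If $b(x)$ lies in the image of $R^{G_x}$ for every $x\in X$, then $b$ lifts to a $G$-map $X\to R$. In particular, if every $G_x$ fixes a point of $R$, there is a $G$-map $X\to R$.
\end{lemma}

\begin{proof}
Let $x\in X$ and choose $r\in R^{G_x}$ over $b(x)$. Since $G_r$ is open and contains $G_x$, there is a finite quotient $\bar X$ of $X$ through which $b$ factors and in which the image $\bar x$ of $x$ satisfies $G_{\bar x}\le G_r$. The rule $g\bar x\mapsto gr$ defines a lift of $b$ on the preimage of the orbit $G\bar x$. This preimage is an invariant clopen neighbourhood of $x$. Cover $X$ by finitely many such sets and make them disjoint. For the last assertion take $R'$ to be a point.
\end{proof}

If $Y$ is a $G$-space, then $G$ acts continuously on $F=F(Y)$ by automorphisms $u\mapsto{}^gu$. A \emph{cocycle} is a continuous map $z\colon G\to F$ with $z(gg')=z(g)\,{}^gz(g')$. It defines a \emph{twisted action}
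\[
g*u=z(g)\,{}^gu,\qquad g*(u,y)=(g*u,\,gy)
\]
on the Cayley graph of $F$. We denote the resulting $G$-tree by $T_z$. The second projection $E(T_z)\to Y$ is a $G$-map, and
\begin{equation}\label{twist}
g*(uw)=(g*u)\,{}^gw\qquad (u,w\in F).
\end{equation}

\subsection{$(\E,\K)$-trees}\label{definitions}

As in \cite[Subsection 2.3]{Z}, $\E$ is a nonempty family of subgroups of $G$ closed under conjugation and under taking subgroups, and $\K$ is any set of subgroups. The family $\E$ is \emph{continuous} if it can be written as $\{E_x\mid x\in X\}$, with $X$ a profinite space, so that $\{x\mid E_x\subseteq U\}$ is open for every open $U\subseteq G$.

An \emph{$(\E,\K)$-tree} is a $G$-tree whose edge stabilizers belong to $\E$ and in which the members of $\K$ are elliptic. For $\K=\emptyset$ it is called an \emph{$\E$-tree}, or a tree \emph{over} $\E$.

\begin{definition}
A subgroup is \emph{universally elliptic} if it is elliptic in every $(\E,\K)$-tree. An $(\E,\K)$-tree is \emph{universally elliptic} if its edge stabilizers are. A $G$-tree $T$ \emph{dominates} a $G$-tree $S$ if the vertex stabilizers of $T$ are elliptic in $S$. A \emph{JSJ $(\E,\K)$-tree} is a universally elliptic $(\E,\K)$-tree that dominates all the others.
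\end{definition}

Finally, $G$ is \emph{$\E$-accessible} if there is a bound on the number of edges of a finite proper reduced graph of pro-$p$ groups with edge groups in $\E$ and fundamental group $G$. This notion is used only in Section \ref{example}.

\section{Standard refinements}\label{refinements}

Once attaching maps are given, any number of trees can be combined in one step.

\begin{proposition}\label{product}
Let $(T_i)_{i\in I}$ be $G$-trees indexed by a nonempty linearly ordered set, and let $a_{ij}\colon E(T_i)\to V(T_j)$ be $G$-maps, for all $i<j$. Put
\[
T=\Big\{(m_i)\in\prod_{i\in I}T_i\ \Big|\ m_j=a_{ij}(m_i)\text{ whenever } i<j\text{ and } m_i\in E(T_i)\Big\}.
\]
With $V(T)=\prod_i V(T_i)$ and with $d_0,d_1$ defined coordinatewise, $T$ is a $G$-tree. Moreover,
\begin{enumerate}
\item[(1)] the stabilizer of an edge of $T$ fixes an edge of some $T_i$;
\item[(2)] a subgroup is elliptic in $T$ if and only if it is elliptic in every $T_i$.
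\end{enumerate}
\end{proposition}

\begin{proof}
The set $T$ is invariant. It is closed because each $E(T_i)$ is open and each $a_{ij}$ is continuous. So $T$ is a profinite graph on which $G$ acts. Every edge of $T$ has exactly one coordinate that is an edge, which gives (1), and (2) is clear. It remains to show that $T$ is a pro-$p$ tree.

The graph $T$ is the inverse limit of the graphs $T_J$ defined by the same formula for nonempty finite $J\subseteq I$. If $j$ is larger than all elements of $J$, then $T_{J\cup\{j\}}$ is obtained by applying the formula to the two graphs $T_J$ and $T_j$. Here the attaching map $E(T_J)\to V(T_j)$ is $m\mapsto a_{ij}(m_i)$ on the open set where $m_i$ is an edge. By induction we are reduced to $I=\{1,2\}$, that is, to
\[
T=\big(V(T_1)\times T_2\big)\cup\{(e,a_{12}(e))\mid e\in E(T_1)\}.
\]

We check (T). Let $c$ be an $\F_p$-valued cochain on $T$. The cochain $c(v,\cdot)$ on $T_2$ is a locally constant function of $v\in V(T_1)$. Choosing a primitive for each of its finitely many values, we obtain a continuous $h\colon V(T)\to\F_p$ such that $c'=c-(hd_1-hd_0)$ vanishes on $V(T_1)\times T_2$. The projection $T\to T_1$ is a quotient map and $c'$ is constant on its fibres. So $c'$ comes from a cochain on $T_1$, which has a primitive $k$. Then $(v,w)\mapsto h(v,w)+k(v)$ is a primitive of $c$.

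A primitive of $0$ on $T$ is constant on each $\{v\}\times V(T_2)$. It therefore comes from a primitive of $0$ on $T_1$, and is constant.
\end{proof}

\section{Attaching maps}\label{attaching}

In a twisted Cayley tree over a product of finite $G$-sets, fixed vertices can be chosen continuously.

\begin{proposition}\label{selection}
Let $Y=\prod_{j\in J}R_j$ be a product of nonempty finite $G$-sets, and let $z\colon G\to F(Y)$ be a cocycle. If $G_y$ is elliptic in $T_z$ for every $y\in Y$, then there is a $G$-map $Y\to V(T_z)$.
\end{proposition}

\begin{proof}
For $I\subseteq J$ put $Y_I=\prod_{j\in I}R_j$ and $F_I=F(Y_I)$. Let $P_I$ be the space $F_I$ with the action twisted by the image of $z$. Then $P_J=V(T_z)$, and the projections between the $P_I$ are $G$-maps. So each $G_y$ fixes a point of each $P_I$. We prove by induction on the cardinal $|I|$ that there is a $G$-map $Y\to P_I$.

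\medskip
{\bf Step 1: $I$ is finite.} The group $F_I$ is finitely generated, so it has a chain $N_1\ge N_2\ge\cdots$ of open characteristic subgroups with trivial intersection. Let $A\le G$ and fix $n$. By compactness, $(F_I/N_m)^A$ and $F_I^A$ have the same image in $F_I/N_n$ for large $m$. The untwisted action of $G$ on $F_I$ factors through a finite group, so only finitely many $A$ need be considered. Passing to a subsequence, we may assume that this holds for all $A$ and all $m>n$.

Let $\bar P_n=P_I/N_n$, a finite $G$-set. If $A$ fixes $u\in P_I$, then by \eqref{twist} the map $w\mapsto uw$ is an isomorphism of $A$-spaces $F_I\to P_I$, compatible with the quotients by the $N_n$. Hence, for every $y\in Y$,
\[
\bar P_{n+1}^{\,G_y}\ \text{ and }\ \bar P_{n+2}^{\,G_y}\ \text{ have the same image in }\ \bar P_n .
\]
Lemma \ref{lifting} now gives a $G$-map $c_1\colon Y\to\bar P_2$ and, recursively, $G$-maps $c_{n+1}\colon Y\to\bar P_{n+2}$ such that $c_{n+1}$ and $c_n$ have the same projection to $\bar P_n$. These projections are compatible, and they define a $G$-map $Y\to P_I$.

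\medskip
{\bf Step 2: $I$ is infinite.} Identify $I$ with the cardinal $\kappa=|I|$. Each ordinal $\alpha\le\kappa$ is then a subset of $I$, namely the set of smaller ordinals. We construct compatible $G$-maps $b_\alpha\colon Y\to P_\alpha$ for $\alpha\le\kappa$. Step 1 gives $b_0$. At a limit ordinal $\alpha$ we have $P_\alpha=\varprojlim_{\beta<\alpha}P_\beta$, and we take the limit of the $b_\beta$.

Suppose that $b_\alpha$ is given and $\alpha<\kappa$. Since $|\alpha+1|<\kappa$, the induction hypothesis gives some $G$-map $c\colon Y\to P_{\alpha+1}$. We correct it so that it lifts $b_\alpha$. Let $\bar c$ be its projection to $P_\alpha$, and put
\[
w(y)=\bar c(y)^{-1}b_\alpha(y)\in F_\alpha .
\]
The cocycle cancels in this product, so $w(gy)={}^gw(y)$. For $r\in R_\alpha$, the map $Y_\alpha\to Y_{\alpha+1}$, $x\mapsto(x,r)$, induces a section $\iota_r\colon F_\alpha\to F_{\alpha+1}$ of the projection, and ${}^g\iota_r(u)=\iota_{gr}({}^gu)$. Writing $y_\alpha\in R_\alpha$ for the $\alpha$-th coordinate of $y$, set
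\[
b_{\alpha+1}(y)=c(y)\,\iota_{y_\alpha}(w(y)).
\]
This map is continuous, it is equivariant by \eqref{twist}, and it projects to $\bar c(y)w(y)=b_\alpha(y)$. The map $b_\kappa$ is the one required.
\end{proof}

We shall apply this to the following space.

\begin{definition}
Let $\A$ be a nonempty family of subgroups of $G$. We denote by $Y(\A)$ the product of all finite $G$-sets in which every member of $\A$ fixes a point, one from each isomorphism class.
\end{definition}

If $\A\subseteq\A'$, then omitting factors gives a $G$-map $Y(\A)\to Y(\A')$.

\begin{lemma}\label{space}
Let $Y=Y(\A)$ and $y\in Y$.
\begin{enumerate}
\item[(1)] A $G$-space whose point stabilizers belong to $\A$ admits a $G$-map to $Y$.
\item[(2)] If every member of $\A$ fixes a point of a $G$-space $Z$, then so does $G_y$.
\item[(3)] If $\A\subseteq\E$ and $\E$ is continuous, then $G_y\in\E$.
\end{enumerate}
\end{lemma}

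\begin{proof}
(1) Apply Lemma \ref{lifting} to each factor of $Y$.

(2) Each finite quotient of $Z$ is isomorphic to a factor of $Y$, so $G_y$ fixes a point in it.

(3) Write $\E=\{E_x\mid x\in X\}$ as in Subsection \ref{definitions}. For an open normal subgroup $N$ of $G$ put $X_N=\{x\in X\mid G_y\le E_xN\}$. Every member of $\A$ fixes a point of the finite $G$-set $\bigsqcup_L G/L$, where $L$ runs through the finitely many subgroups $AN$ with $A\in\A$. So does $G_y$. As $\E$ is closed under conjugation, $X_N$ is nonempty. It is closed, since for $x\notin X_N$ the open neighbourhood $\{x'\mid E_{x'}\subseteq E_xN\}$ of $x$ misses $X_N$. The sets $X_N$ decrease with $N$, so some $x$ lies in all of them. Then $G_y\le\bigcap_N E_xN=E_x$, and hence $G_y\in\E$.
\end{proof}

Let $S$ be a $G$-tree and $\pi\colon V(S)\to Q$ a $G$-map to a finite $G$-set. Put
\[
C(\pi)=\{m\in S\mid \pi(d_0m)\ne\pi(d_1m)\}.
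\]
This is an invariant clopen subset of $S$ consisting of edges. In particular it is a $G$-space, even if $E(S)$ is not closed.

\begin{proposition}\label{replacement}
Let $S$ and $\pi\colon V(S)\to Q$ be as above. Let $\A$ be a nonempty family of subgroups, all elliptic in $S$, that contains the point stabilizers of $C(\pi)$. Then there is a $G$-tree $T$ such that
\begin{enumerate}
\item[(1)] every subgroup elliptic in $S$ is elliptic in $T$;
\item[(2)] there are $G$-maps $E(T)\to Y(\A)\to V(T)$;
\item[(3)] every subgroup elliptic in $T$ fixes a point of $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Y=Y(\A)$ and $F=F(Y)$. Let $M\subseteq\F_p[Q]$ consist of the elements with coefficient sum $0$. It is a finite $G$-set with the fixed point $0$, so we may identify it with a factor of $Y$. The projection $Y\to M$ extends to an equivariant homomorphism $\rho\colon F\to M$.

By Lemma \ref{space}(1) there is a $G$-map $\theta\colon C(\pi)\to Y$. Change its $M$-coordinate to $\pi d_1-\pi d_0$, and extend $\theta$ by $1\in F$ outside $C(\pi)$. We obtain an equivariant cochain $\theta\colon S\to F$ with
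\begin{equation}\label{rho}
\rho\theta(m)=\pi(d_1m)-\pi(d_0m)\qquad\text{for all } m\in S.
\end{equation}
By Lemma \ref{primitive} it has a primitive $h\colon V(S)\to F$. For $g\in G$ the map $v\mapsto{}^gh(g^{-1}v)$ is another primitive, so there is a unique $z(g)\in F$ with
\begin{equation}\label{cocycle}
h(gv)=z(g)\,{}^gh(v)\qquad\text{for all } v\in V(S).
\end{equation}
This formula shows that $z$ is a cocycle. Put $T=T_z$.

(1) By \eqref{cocycle}, $h$ is a $G$-map $V(S)\to V(T)$.

(2) The first map is the projection $F\times Y\to Y$. By Lemma \ref{space}(2) every $G_y$ is elliptic in $S$, and hence in $T$. So Proposition \ref{selection} gives the second map.

(3) By \eqref{rho}, both $\rho h$ and $\pi$ are primitives of the $\F_p[Q]$-valued cochain $\rho\theta$. So $\mu=\pi(v)-\rho h(v)$ does not depend on $v$. Applying $\rho$ to \eqref{cocycle} gives $\rho z(g)=g\mu-\mu$. Therefore $u\mapsto\mu+\rho(u)$ is a $G$-map $V(T)\to\F_p[Q]$, and its values have coefficient sum $1$. Thus a subgroup $H$ elliptic in $T$ fixes an element of $\F_p[Q]$ with coefficient sum $1$. The coefficients are constant on $H$-orbits, so some orbit has size prime to $p$. Since $H$ is pro-$p$, that orbit is a point.
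\end{proof}

\section{JSJ splittings}\label{jsj}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\U$ be the family of universally elliptic members of $\E$. It contains the trivial group and is closed under taking subgroups.

Consider the finite $G$-sets that are quotients of the vertex space of some universally elliptic $(\E,\K)$-tree. The one-point set is among them. Let $(Q_i)_{i\in I}$ represent their isomorphism classes. For each $i$ choose a universally elliptic $(\E,\K)$-tree $S_i$ and a $G$-map $\pi_i\colon V(S_i)\to Q_i$.

We choose a linear order on $I$ and nonempty families $\A_i\subseteq\U$, with $\A_i\subseteq\A_j$ for $i<j$, such that
\begin{itemize}
\item[$(*)$] the point stabilizers of $C(\pi_i)$ lie in $\A_i$, and those of $Y(\A_i)$ lie in $\U$.
\end{itemize}

\emph{Case 1: $\E$ is continuous.} Take any linear order, and $\A_i=\U$ for all $i$. The point stabilizers of $Y(\U)$ are universally elliptic by Lemma \ref{space}(2), and lie in $\E$ by Lemma \ref{space}(3). So $(*)$ holds.

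\emph{Case 2: $G$ is second countable.} There are only countably many finite $G$-sets up to isomorphism, so we may take $I$ to be an initial segment of the positive integers. Let $\A_i$ be the family of point stabilizers of the $G$-space $Z_i=G\sqcup C(\pi_1)\sqcup\dots\sqcup C(\pi_i)$, where $G$ acts on itself by translation. Then $\A_i\subseteq\U$. By Lemma \ref{space}(2), each point stabilizer of $Y(\A_i)$ fixes a point of $Z_i$, and so lies in $\U$. Again $(*)$ holds.

\medskip
In either case, Proposition \ref{replacement} applies to $S_i$, $\pi_i$ and $\A_i$, and gives a $G$-tree $T_i$. For $i<j$ we have $G$-maps
\[
a_{ij}\colon E(T_i)\longrightarrow Y(\A_i)\longrightarrow Y(\A_j)\longrightarrow V(T_j).
\]
Let $T$ be the $G$-tree given by Proposition \ref{product}.

An edge stabilizer of $T$ fixes an edge of some $T_i$, hence a point of $Y(\A_i)$. So it lies in $\U$. A member of $\K$ is elliptic in every $S_i$, hence in every $T_i$, hence in $T$. Thus $T$ is a universally elliptic $(\E,\K)$-tree.

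Let $H$ be a vertex stabilizer of $T$, and let $S$ be any universally elliptic $(\E,\K)$-tree. The group $H$ is elliptic in every $T_i$, so it fixes a point of every $Q_i$. In particular it fixes a point in every finite quotient of $V(S)$, and therefore a point of $V(S)$. So $T$ dominates $S$, and $T$ is a JSJ tree.
\end{proof}

\section{An example of a JSJ-splitting}\label{example}

We show that accessibility alone does not give a JSJ tree with finite quotient. Two facts about $G$-trees are used. A finite subgroup fixes a vertex \cite[Theorem 3.9]{RZ00}. If a subgroup fixes distinct vertices $v$ and $w$, then the geodesic $[v,w]$ contains an edge, and the subgroup fixes all its edges \cite[Corollary 3.8]{RZ00}.

\begin{example}
Let $X$ be the Cantor set. Let $A$ be the free elementary abelian pro-$p$ group on $X$, with basis $(a_x)$, and denote the basis of $F(X)$ by $(t_x)$. Let $G$ be the quotient of the free pro-$p$ product $A\amalg F(X)$ by the relations $[a_x,t_x]=1$ for $x\in X$. The retraction $G\to A$ that kills the $t_x$ shows that the subgroups $\langle a_x\rangle$ have order $p$ and are pairwise non-conjugate.

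Let $\K=\emptyset$, and let $\E$ consist of the subgroups of order at most $p$. This family is continuous, being indexed by the closed set $\{g\in G\mid g^p=1\}$. Its members are finite, so every $\E$-tree is universally elliptic.

\medskip
\emph{$G$ fixes a vertex in every $\E$-tree with finitely many orbits of edges.} Every finite subset of $A$ generates a finite group, so by compactness $A$ fixes a vertex $v$. The edge stabilizers fall into finitely many conjugacy classes, so for all but finitely many $x$ the element $a_x$ fixes no edge. For such $x$ the only vertex fixed by $a_x$ is $v$, and hence $t_x$ fixes $v$. These $x$ are dense in $X$, so $G$ fixes $v$.

\medskip
\emph{$G$ is $\E$-accessible.} Consider the standard tree of a finite proper reduced graph of groups for $G$ with edge groups in $\E$. It has a vertex $v$ fixed by $G$. If the graph had an edge, some edge $e$ would join $v$ to a vertex $w$ in another orbit. Then $G_w$ would fix $v$ and $w$, so that $G_w=G_e$, contrary to reducedness. So the graph has no edges.

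\medskip
\emph{$G$ acts on an $\E$-tree without a fixed vertex.} Let $Y$ be the quotient of $G\times X$ by the homeomorphism $(g,x)\mapsto(ga_x,x)$ of order $p$. It is a $G$-space, and the class $y_x$ of $(1,x)$ has stabilizer $\langle a_x\rangle$. The assignments $a_x\mapsto(1,a_x)$ and $t_x\mapsto(y_x,t_x)$ respect the relations, so they define a section $g\mapsto(z(g),g)$ of $F(Y)\rtimes G\to G$. Then $z$ is a cocycle. Since $E(T_z)$ maps to $Y$, the tree $T_z$ is an $\E$-tree. The element $t_x$ fixes no vertex of it: the homomorphism $F(Y)\to\Z_p$ that sends $Y$ to $1$ takes different values at $u$ and at $t_x*u=y_x\,{}^{t_x}u$.

\medskip
By Theorem \ref{main}, $G$ has a JSJ $\E$-tree. Any such tree dominates $T_z$, so it has no fixed vertex. It therefore has infinitely many orbits of edges.
\end{example}

\end{document}
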